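\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\operatorname{ind}}

\title{\bf Multi-bump solutions for the quadratic Choquard equation with deepening potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Choquard equation with the physical exponent $p=2$,
$$
-\Delta u+(\lambda a(x)+b(x))u=\Big(\frac1{|x|^{\mu}}*u^2\Big)u\quad\mbox{in }\R^3,
$$
where $0<\mu<3$ and the zero set of $a\geq0$ consists of $k$ bounded wells. In contrast with the case $p>2$, multi-bump solutions that are positive, or have low Morse index, need not exist. We prove that, for every configuration of wells and $\lambda$ large, there are nevertheless arbitrarily many solutions with a bump in each well. For almost all values of the potential at the bottom of the wells, the bumps can be placed on any of the $2^k-1$ nonempty sets of wells. The main tool is an equidistribution theorem: solutions whose Morse index is asymptotically maximal for their energy spread over all the wells with an explicit limit density.
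\end{abstract}

\section{Introduction}

Within the family of Choquard equations
\begin{equation}\label{ch}
-\Delta u+V(x)u=\Big(\frac1{|x|^{\mu}}*|u|^p\Big)|u|^{p-2}u\quad\mbox{in }\R^3,
\end{equation}
it is the quadratic case $p=2$ that comes from physics. With $\mu=1$ it is Pekar's equation for the polaron \cite{Pek}, Choquard's model of a one-component plasma \cite{Lieb}, and the Schr\"odinger--Newton equation of Penrose \cite{Pen}.

For constant $V$, positive solutions of \eqref{ch} were studied in \cite{Lieb,MZ,MS}, and their uniqueness and nondegeneracy for all $p\ge2$ have recently been obtained in \cite{FLZ}; see also \cite{XZZ}. Sign-changing solutions were constructed in \cite{Lions,GS,GMS}, and semiclassical multi-bump states in \cite{WW}. A general account is given in \cite{Guide}.

This paper deals with the problem
$$
-\Delta u+(\lambda a(x)+b(x))u=\Big(\frac1{|x|^{\mu}}*u^2\Big)u\quad\mbox{in }\R^3,\eqno{(C)_\lambda}
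$$
for real $u$, $\mu\in(0,3)$ and large $\lambda$. We assume that $a\geq0$ is continuous and that
\begin{equation}\label{a1}
a^{-1}(0)=\overline\Omega,\qquad \Omega=\Omega_1\cup\dots\cup\Omega_k,
\end{equation}
where the \emph{wells} $\Omega_j$ are bounded smooth domains with disjoint closures. We also assume that
\begin{equation}\label{a2}
|\{a\le M_0\}|<\infty\ \mbox{ for some }M_0>0,\qquad b\in L^\infty(\R^3),\qquad \operatorname{ess\,inf}b>0 .
\end{equation}
The model case is $b\equiv1$. For $\emptyset\ne\Gamma\subset\{1,\dots,k\}$ put $\Omega_\Gamma=\bigcup_{j\in\Gamma}\Omega_j$. The limit problem on these wells is
$$
-\Delta u+b(x)u=\Big(\frac1{|x|^{\mu}}*u^2\Big)u\quad\mbox{in }\Omega_\Gamma,\qquad u\in H^1_0(\Omega_\Gamma).\eqno{(C)_{\infty,\Gamma}}
$$
We write $(C)_\infty$ when $\Omega_\Gamma=\Omega$. Functions are extended by zero, so solutions of $(C)_{\infty,\Gamma}$ also solve $(C)_\infty$. We set
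$$
u_j=u1_{\Omega_j},\qquad S(u)=\{j:\ u_j\ne0\}.
$$
A family $(u_\lambda)_{\lambda\ge\lambda_0}$ of solutions of $(C)_\lambda$ is a \emph{$\Gamma$-bump family} if every sequence $\lambda_i\to\infty$ has a subsequence along which $u_{\lambda_i}$ converges in $H^1(\R^3)$ to a solution $u$ of $(C)_\infty$ with $S(u)=\Gamma$.

For the local equation with a power nonlinearity, deepening wells were studied by Bartsch and Wang \cite{BW}, and Ding and Tanaka \cite{DT} found a positive $\Gamma$-bump family for each $\Gamma$. Alves, N\'obrega and Yang \cite{ANY} obtained this result for \eqref{ch} with $V=\lambda a+1$ and $2<p<6-\mu$. They left the case $p=2$ open \cite[Remark 1.4]{ANY}. Related problems with other nonlinearities or with a mass constraint are treated in \cite{GH,GSY,TZ,ZYC}. As far as we know, the literature contains no result on multi-bump solutions of $(C)_\lambda$ for arbitrary wells.

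The difficulty at $p=2$ is not a technical one. Each $u_j$ lies in the kernel of the same linear operator $-\Delta+b-|x|^{-\mu}*u^2$, and the field generated in one well may be too strong for another. The following elementary example shows the effect.

\begin{proposition}\label{example}
Let $0<\mu<2$, $b\equiv1$ and $k=2$. Fix $\Omega_2$ and $x_1\notin\overline{\Omega_2}$, and let $\Omega_1=B_\varepsilon(x_1)$. There is $\gamma>0$ such that, for small $\varepsilon$, every solution of $(C)_\infty$ with $S(u)=\{1,2\}$ changes sign in $\Omega_2$ and has Morse index at least $\gamma\varepsilon^{-3(2-\mu)/2}$.
\end{proposition}

Thus no method that produces positive solutions, or solutions whose Morse index is bounded in terms of $k$, can work for general wells. We therefore look for solutions of high energy. Their shape is governed by the maximization problem
\begin{equation}\label{Lambda}
\Lambda_\Gamma=\max\Big\{\iint\frac{f(x)f(y)}{|x-y|^\mu}\,dx\,dy:\ f\in L^3(\Omega_\Gamma),\ f\ge0,\ |f|_3\le1\Big\}.
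\end{equation}
It has a unique maximizer $f_\Gamma$, which is positive on all of $\Omega_\Gamma$ (Lemma \ref{profile}). Denote by $I_\Gamma$ the energy functional of $(C)_{\infty,\Gamma}$.

\begin{theorem}\label{T1}
Let $0<\mu<3$. For every $\Gamma$, problem $(C)_{\infty,\Gamma}$ has a sequence of solutions $u_n$ such that, as $n\to\infty$,
\begin{equation}\label{asym}
\frac{I_\Gamma(u_n)}{n^{4/3}}\to\frac{(6\pi^2)^{4/3}}{4\Lambda_\Gamma},\qquad
\frac{u_n^2}{n^{2/3}}\rightharpoonup\frac{(6\pi^2)^{2/3}}{\Lambda_\Gamma}\,f_\Gamma\quad\mbox{weakly as measures.}
\end{equation}
In particular, $S(u_n)=\Gamma$ for all large $n$.
\end{theorem}

When some wells are to remain empty, we need the following property of the limit problem:
$$
\mbox{$S(u)$ is constant on every connected set of solutions of $(C)_\infty$ in $H^1_0(\Omega)$.}\eqno{(H)}
$$
It only excludes a continuum of solutions along which a bump dies out, and it holds if the solutions are isolated. Our main results are the next two theorems.

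\begin{theorem}\label{T2}
Let $0<\mu<3$, assume \eqref{a1} and \eqref{a2}, and let $m\in\mathbb N$.
\begin{enumerate}
\item[(i)] For $\Gamma=\{1,\dots,k\}$ there are $m$ $\Gamma$-bump families with mutually different energies.
\item[(ii)] For $\Gamma=\{j\}$ there is a $\Gamma$-bump family whose limits are least energy solutions of $(C)_{\infty,\Gamma}$.
\item[(iii)] If $(H)$ holds, then for every nonempty $\Gamma$ there are $m$ $\Gamma$-bump families with mutually different energies.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $b=b_0+\sum_{j}\beta_j1_{\Omega_j}$, where $b_0$ satisfies \eqref{a2} and the $\beta_j>-\operatorname{ess\,inf}b_0$ are constants. Then $(H)$ holds for almost every $\beta=(\beta_1,\dots,\beta_k)$.
\end{theorem}

\begin{remark}\rm
For two wells, (i) and (ii) cover all three sets $\Gamma$ with no further hypothesis. For $k\geq3$ we do not know whether $(H)$ can fail, and we have not removed it when $1<\#\Gamma<k$. What we can prove without it is Proposition \ref{component}.
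\end{remark}

\begin{remark}\rm
Theorem 1.1 of \cite{ANY} provides a solution of $(C)_{\infty,\Gamma}$ that minimizes $I_\Gamma$ under the constraints $u_j\neq0$, $I_\Gamma'(u)u_j=0$, and its statement includes $p=2$. That endpoint has to be excluded. Indeed, for two wells the constraints define a submanifold of codimension two, because the Riesz kernel is positive definite. Such a solution would have Morse index at most two, contrary to Proposition \ref{example}.
\end{remark}

We now describe the method. Bahri and Lions \cite{BL} and Tanaka \cite{Ta} estimated minimax values from below by combining Morse index information with eigenvalue bounds for Schr\"odinger operators. We show that for $(C)_{\infty,\Gamma}$ this scheme is asymptotically \emph{sharp}, and we identify its case of equality. The outcome is that a solution which leaves a well empty cannot have the Morse index that topology requires at its energy. There is an analogy with the Weyl law and the equidistribution theorem for minimal hypersurfaces \cite{LMN,MNS}, although Theorem \ref{T1} needs no genericity. A second difficulty is that the field of the bumps may be in resonance with an empty well. We treat it by Smith theory, applied to a symmetry that is present only at $\lambda=\infty$.

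Throughout, $|\cdot|_s$ is the $L^s$ norm, $K(x)=|x|^{-\mu}$, $r=12/(6-\mu)\in(2,4)$, and
$$
D(f,g)=\int_{\R^3}(K*f)g\,dx,\qquad Q(u)=D(u^2,u^2).
$$
By the Hardy--Littlewood--Sobolev inequality and the positivity of $\widehat K$ (see \cite{LL}), $D$ is a continuous inner product on $L^{r/2}(\R^3)$. Hence $Q$ is a continuous quartic form on $L^r(\R^3)$. Solutions of $(C)_\lambda$ are the critical points of
$$
I_\lambda(u)=\frac12\|u\|_\lambda^2-\frac14Q(u),\qquad \|u\|_\lambda^2=\int_{\R^3}\big(|\nabla u|^2+(\lambda a+b)u^2\big)dx,
$$
on $E=\{u\in H^1(\R^3):\int au^2<\infty\}$. On $H^1_0(\Omega)$ the norm does not depend on $\lambda$ and is written $\|u\|$. The functional $I_\Gamma$ is the restriction of $I_\lambda$ to $H^1_0(\Omega_\Gamma)$. The energy of a solution equals $Q(u)/4$, and
\begin{equation}\label{hess}
I_\Gamma''(u)[\phi,\phi]=\|\phi\|^2-\int(K*u^2)\phi^2dx-2D(u\phi,u\phi).
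\end{equation}
We denote by $\ind_\Gamma(u)$ the largest dimension of a subspace of $H^1_0(\Omega_\Gamma)$ on which this form is nonpositive.

The paper is arranged as follows. Section 2 contains the equidistribution result for the limit problem. In Section 3 we reduce all the problems, with $\lambda$ large or infinite, to one finite dimensional projective space. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 4, 5 and 6.

\section{The problem $(C)_{\infty,\Gamma}$}

In this section $\Gamma$ is fixed and $\Lambda=\Lambda_\Gamma$.

\begin{lemma}\label{profile}
Problem \eqref{Lambda} has a unique maximizer $f_\Gamma$. It satisfies $|f_\Gamma|_3=1$ and $K*f_\Gamma=\Lambda f_\Gamma^2$ in $\Omega_\Gamma$. In particular, it is bounded below on $\Omega_\Gamma$ by a positive constant.
\end{lemma}

\begin{proof}
Convolution with $K$ is compact on $L^2(\Omega_\Gamma)$. So there is a maximizer $f$, and $|f|_3=1$ by homogeneity. For every admissible $g$ the Cauchy--Schwarz inequality gives $D(f,g)\le\Lambda$, whence $|K*f|_{L^{3/2}(\Omega_\Gamma)}\le\Lambda$. Since $\int(K*f)f=\Lambda$, equality holds in H\"older's inequality, and $K*f=\Lambda f^2$. The lower bound follows because $\Omega_\Gamma$ is bounded.

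Let $f$ and $g$ be maximizers. The function $h=(\frac{f^3+g^3}2)^{1/3}$ is admissible, and $h\ge(\frac{f^2+g^2}2)^{1/2}$, with strict inequality where $f\ne g$. Hence
$$
h(x)h(y)\ge\tfrac12\big(f(x)f(y)+g(x)g(y)\big),
$$
with strict inequality if $f(x)\neq g(x)$. As $D(h,h)\le\Lambda$, we get $f=g$.
\end{proof}

For $0\le W\in L^{3/2}(\Omega_\Gamma)$, let $N(W)$ be the largest dimension of a subspace of $H^1_0(\Omega_\Gamma)$ on which $\int|\nabla\phi|^2\le\int W\phi^2$. We use the Cwikel--Lieb--Rozenblum inequality and Weyl's law (see \cite{BS,FLW}),
\begin{equation}\label{weyl}
N(W)\le C\int_{\Omega_\Gamma}W^{3/2}dx,\qquad \lim_{t\to\infty}\frac{N(tW)}{t^{3/2}}=\frac1{6\pi^2}\int_{\Omega_\Gamma}W^{3/2}dx .
\end{equation}
We also use the following consequence of the min-max principle:
\begin{equation}\label{fan}
N(W_1+W_2)\le N\Big(\frac{W_1}{1-\delta}\Big)+N\Big(\frac{W_2}{\delta}\Big),\qquad 0<\delta<1 .
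\end{equation}
Put
$$
t_n=(6\pi^2n)^{2/3}\Lambda^{-1/2}.
$$

\begin{lemma}\label{test}
There are numbers $c_n=(1+o(1))t_n^2/4$ and subspaces $Y_n\subset H^1_0(\Omega_\Gamma)$ of dimension $n$ such that
$$
\frac{\|u\|^4}{4Q(u)}<c_n\quad\mbox{for all }u\in Y_n\setminus\{0\}.
$$
\end{lemma}

\begin{proof}
Let $W=\Lambda^{-1/2}K*f_\Gamma$. By Lemma \ref{profile}, $\int_{\Omega_\Gamma}W^{3/2}=\Lambda^{3/4}$ and $\inf_{\Omega_\Gamma}W>0$. Fix $\varepsilon>0$. For large $n$ we have $b\le\varepsilon t_nW$ on $\Omega_\Gamma$ and, by \eqref{weyl}, $N((1+\varepsilon)t_nW)\ge n$. So there is an $n$-dimensional space on which
$$
\|u\|^2\le(1+2\varepsilon)t_n\int Wu^2dx=(1+2\varepsilon)t_n\Lambda^{-1/2}D(f_\Gamma,u^2)\le(1+2\varepsilon)t_nQ(u)^{1/2}.
$$
Now let $\varepsilon$ tend to zero slowly with $n$. For the finitely many remaining $n$, take any $Y_n$ and a large $c_n$.
\end{proof}

The next result is the central step. It says that the level $t_n^2/4$ is optimal for index $n$, and that it can be reached in only one way.

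\begin{proposition}\label{rigid}
Let $n$ range over an infinite subset of $\mathbb N$, and let $u_n\in H^1_0(\Omega_\Gamma)$ satisfy
$$
\ind_\Gamma(u_n)\ge n,\qquad Q(u_n)\le(1+o(1))t_n^2 .
$$
Then $Q(u_n)/t_n^2\to1$, and $u_n^2/t_n\rightharpoonup\Lambda^{-1/2}f_\Gamma$ weakly as measures.
\end{proposition}

\begin{proof}
It suffices to prove the conclusion along a subsequence of any given subsequence. Put $\rho_n=u_n^2/t_n$ and $W_n=K*\rho_n$. Then $\limsup D(\rho_n,\rho_n)\le1$. Since $K(x-y)$ is bounded below on $\Omega\times\Omega$, also $\int\rho_n\le C$.

\medskip\noindent{\bf Step 1: compactness of the potentials.} For some $c_\mu>0$ and all $\tau>0$ we have $K=K_\tau+R_\tau$, where
$$
K_\tau(x)=c_\mu\int_0^\tau s^{\mu/2-1}e^{-s|x|^2}ds,\qquad R_\tau(x)=c_\mu\int_\tau^\infty s^{\mu/2-1}e^{-s|x|^2}ds .
$$
Both kernels are positive and positive definite. The first is smooth, and $|R_\tau|_1=C\tau^{(\mu-3)/2}$. For $g\in L^3(\Omega_\Gamma)$, the Cauchy--Schwarz inequality for $R_\tau$ and Young's inequality give
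$$
\Big|\int(R_\tau*\rho_n)g\,dx\Big|\le D(\rho_n,\rho_n)^{1/2}|R_\tau|_1^{1/2}|g|_2\le C|R_\tau|_1^{1/2}|g|_3 .
$$
Therefore
\begin{equation}\label{near}
\sup_n|R_\tau*\rho_n|_{L^{3/2}(\Omega_\Gamma)}\to0\quad\mbox{as }\tau\to\infty .
\end{equation}
For fixed $\tau$, the functions $K_\tau*\rho_n$ are bounded in $C^1(\overline\Omega)$. So, along a subsequence, $W_n\to W\ge0$ in $L^{3/2}(\Omega_\Gamma)$.

\medskip\noindent{\bf Step 2: the last term in \eqref{hess} is negligible.} Given $\varepsilon>0$, fix $\tau$ so that the supremum in \eqref{near} is at most $\varepsilon$. Choose polynomials $p_l,q_l$ with
$$
\Big|K_\tau(x-y)-\sum_{l=1}^Lp_l(x)q_l(y)\Big|\le\varepsilon\quad\mbox{on }\Omega\times\Omega .
$$
Let $\phi\in H^1_0(\Omega_\Gamma)$ satisfy the $L$ linear conditions $\int p_lu_n\phi=0$. Then
$$
\int\big(K_\tau*(u_n\phi)\big)u_n\phi\,dx\le\varepsilon\Big(\int|u_n\phi|\,dx\Big)^2\le C\varepsilon t_n\int\phi^2dx .
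$$
From $2|u_n(x)\phi(x)u_n(y)\phi(y)|\le u_n(y)^2\phi(x)^2+u_n(x)^2\phi(y)^2$ we also get
$$
\int\big(R_\tau*(u_n\phi)\big)u_n\phi\,dx\le t_n\int(R_\tau*\rho_n)\phi^2dx .
$$
Hence, on a subspace of codimension at most $L$,
$$
I_\Gamma''(u_n)[\phi,\phi]\ge\int|\nabla\phi|^2dx-t_n\int(W+G_n)\phi^2dx,\qquad G_n=|W_n-W|+2R_\tau*\rho_n+2C\varepsilon .
$$
Here $L$ is independent of $n$, and $\limsup_n|G_n|_{L^{3/2}(\Omega_\Gamma)}\le C'\varepsilon$ with $C'$ independent of $\varepsilon$. By \eqref{fan} and \eqref{weyl}, for large $n$,
$$
n-L\le N\big(t_n(W+G_n)\big)\le N\Big(\frac{t_nW}{1-\delta}\Big)+C''\Big(\frac{\varepsilon t_n}{\delta}\Big)^{3/2}.
$$
Divide by $t_n^{3/2}/(6\pi^2)=n\Lambda^{-3/4}$. Letting $n\to\infty$, then $\varepsilon\to0$, and then $\delta\to0$, we obtain
\begin{equation}\label{Wbig}
|W|_{L^{3/2}(\Omega_\Gamma)}\ge\Lambda^{1/2}.
\end{equation}

\medskip\noindent{\bf Step 3: the case of equality.} Let $g$ be the positive multiple of $W^{1/2}1_{\Omega_\Gamma}$ with $|g|_3=1$. By \eqref{Wbig},
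$$
\Lambda^{1/2}\le\int Wg\,dx=\lim D(\rho_n,g)\le\liminf D(\rho_n,\rho_n)^{1/2}D(g,g)^{1/2}\le\Lambda^{1/2}.
$$
All these inequalities are thus equalities. Hence $D(\rho_n,\rho_n)\to1$, and $g=f_\Gamma$ by Lemma \ref{profile}. For $\nu_n=\rho_n-\Lambda^{-1/2}f_\Gamma$ it follows that $D(\nu_n,\nu_n)\to1-2+1=0$. By Plancherel's theorem, $|\int\psi\nu_n|\le C_\psi D(\nu_n,\nu_n)^{1/2}$ for $\psi\in C_c^\infty(\R^3)$. The $\nu_n$ are bounded in $L^1$ and supported in $\overline\Omega$, so they tend to zero weakly as measures.
\end{proof}

Define
$$
\mathcal A_n=\{u:\ u\mbox{ solves }(C)_{\infty,\Gamma},\ I_\Gamma(u)\le c_n,\ \ind_\Gamma(u)\ge n\}.
$$
Proposition \ref{rigid} applies to any choice of $u_n\in\mathcal A_n$. The wells have disjoint closures, so it gives
$$
t_n^{-1}\int_{\Omega_j}u_n^2\,dx\to\Lambda^{-1/2}\int_{\Omega_j}f_\Gamma\,dx>0\quad\mbox{for }j\in\Gamma .
$$
Consequently there is $n_0$ such that
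\begin{equation}\label{An}
n\ge n_0,\ u\in\mathcal A_n\quad\Longrightarrow\quad S(u)=\Gamma\ \mbox{ and }\ c_n/2\le I_\Gamma(u)\le c_n .
\end{equation}

\subsection{Proof of Proposition \ref{example}}

Let $M=\int u^2$. Test the equation with $u_1$ and use the H\"older and Sobolev inequalities. Since $3\mu/2<3$,
$$
|\nabla u_1|_2^2\le M\sup_y\int_{\Omega_1}\frac{u_1^2}{|x-y|^\mu}dx\le M\Big(\int_{B_\varepsilon(0)}|x|^{-3\mu/2}dx\Big)^{2/3}|u_1|_6^2\le CM\varepsilon^{2-\mu}|\nabla u_1|_2^2 .
$$
Thus $M\ge c\varepsilon^{\mu-2}$, and so $K*u^2\ge c'\varepsilon^{\mu-2}$ on $\Omega_2$. By Weyl's law, the Dirichlet operator $-\Delta+1-K*u^2$ on $\Omega_2$ has at least $\gamma\varepsilon^{-3(2-\mu)/2}$ negative eigenvalues for small $\varepsilon$. The bound on the Morse index follows from \eqref{hess}. Finally, $u_2$ lies in the kernel of this operator. It is therefore orthogonal to the positive first eigenfunction, and it changes sign.\qed

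\section{A finite dimensional reduction}

We first transfer all the problems to $L^2=L^2(\R^3)$. For $1\le\lambda<\infty$ let $T_\lambda=(-\Delta+\lambda a+b)^{-1/2}$, where the operator is defined by the form $\|\cdot\|_\lambda^2$ on $E$. Then $T_\lambda$ is an isometry of $L^2$ onto $(E,\|\cdot\|_\lambda)$. Let $T_\infty$ equal $(-\Delta+b)^{-1/2}$, with Dirichlet conditions, on $L^2(\Omega)$, and let it vanish on $L^2(\R^3\setminus\Omega)$. It is compact from $L^2$ to $L^r$, and it maps $L^2(\Omega)$ isometrically onto $H^1_0(\Omega)$.

\begin{lemma}\label{norm}
As $\lambda\to\infty$, $T_\lambda\to T_\infty$ in the operator norm from $L^2$ to $L^r$.
\end{lemma}

\begin{proof}
Let $\lambda_i\to\infty$ and $g_i\rightharpoonup g$ in $L^2$. The functions $v_i=T_{\lambda_i}^2g_i$ satisfy $\|v_i\|_{\lambda_i}\le C$. Along a subsequence they converge to some $v$, weakly in $H^1$ and strongly in $L^2_{loc}$. Since $\int av_i^2\to0$, condition \eqref{a1} gives $v\in H^1_0(\Omega)$. Testing with $H^1_0(\Omega)$ shows that $v=T_\infty^2g$. Moreover,
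$$
\int_{|x|>R}v_i^2\,dx\le\frac{\|v_i\|_{\lambda_i}^2}{\lambda_iM_0}+\big|\{a\le M_0\}\setminus B_R\big|^{2/3}|v_i|_6^2 ,
$$
so $v_i\to v$ in $L^2$ by \eqref{a2}. As $T_\infty$ is compact, $(T_{\lambda_i}^2-T_\infty^2)g_i\to0$ in $L^2$.

This proves that $T_\lambda^2\to T_\infty^2$ in norm on $L^2$. The same then holds for the square roots. The $T_\lambda$ are uniformly bounded from $L^2$ to $L^6$, and the lemma follows by interpolation.
\end{proof}

For $\lambda\in[1,\infty]$ and $T_\lambda w\ne0$, set
$$
F_\lambda(w)=\frac{|w|_2^4}{4Q(T_\lambda w)} .
$$
This function is real analytic, even and homogeneous of degree zero. It is bounded below by a positive constant independent of $\lambda$. A point $w$ with $|w|_2=1$ is critical if and only if
\begin{equation}\label{EL}
w=F_\lambda(w)\,T_\lambda^*Q'(T_\lambda w).
\end{equation}
In that case
\begin{equation}\label{sol}
u=Q(T_\lambda w)^{-1/2}\,T_\lambda w
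\end{equation}
solves $(C)_\lambda$ and has energy $F_\lambda(w)$. Every nontrivial solution arises in this way. If $\lambda=\infty$ and the critical point $w$ lies in $L^2(\Omega_\Gamma)$, direct differentiation gives, for $\phi\in L^2(\Omega_\Gamma)$ orthogonal to $w$,
\begin{equation}\label{hess2}
F_\infty''(w)[\phi,\phi]=4F_\infty(w)\,I_\Gamma''(u)[T_\infty\phi,T_\infty\phi].
\end{equation}
We also have $I_\Gamma''(u)[u,\cdot]=-2\langle u,\cdot\rangle$, where $\langle\cdot,\cdot\rangle$ is the inner product of $\|\cdot\|$.

Fix $\Gamma$ and $n$, and let $c=c_n$. Choose an orthonormal basis of $L^2(\Omega)$ made of eigenfunctions of $T_\infty$, each supported in one well. Let $X$ be the span of the first $d$ of them, let $Z$ be the orthogonal complement of $X$ in $L^2(\R^3)$, and put $X_\Gamma=X\cap L^2(\Omega_\Gamma)$. We write $\PP(X)$ for the unit sphere of $X$ modulo $\pm1$, and $\PP_\Gamma=\PP(X_\Gamma)$.

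Let $\sigma$ be multiplication by $1$ on $\Omega_\Gamma$ and by $-1$ elsewhere. It commutes with $T_\infty$ and preserves $X$, $Z$ and $Q$. Its fixed set in $\PP(X)$ is the disjoint union of $\PP_\Gamma$ and $\PP(X\ominus X_\Gamma)$.

The following reduction is in the spirit of Amann and Zehnder \cite{AZ}.

\begin{proposition}\label{reduction}
If $d$ is large, there are $\lambda_*$ and real analytic functions $h_\lambda>0$, $\lambda\in[\lambda_*,\infty]$, on $O=\{y\in\PP(X):F_\infty(y)<2c\}$ with the following properties.
\begin{enumerate}
\item[(i)] The sets $\{h_\lambda\le c\}$ lie in a fixed compact subset of $O$, and $h_\lambda\to h_\infty$ in $C^2_{loc}(O)$.
\item[(ii)] Each critical point $y$ of $h_\lambda$ gives a pair $\pm u_\lambda(y)$ of solutions of $(C)_\lambda$ with energy $h_\lambda(y)$. The pair $\pm u_\infty(y)$ depends continuously on $y$. If $\lambda_i\to\infty$ and critical points $y_i$ of $h_{\lambda_i}$ converge to $y\in O$, then $u_{\lambda_i}(y_i)\to u_\infty(y)$ in $H^1(\R^3)$, up to signs.
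\item[(iii)] $h_\infty\circ\sigma=h_\infty$. A critical point $y$ of $h_\infty|_{\PP_\Gamma}$ is critical for $h_\infty$, and $u_\infty(y)$ solves $(C)_{\infty,\Gamma}$. Every nontrivial solution of $(C)_{\infty,\Gamma}$ with energy at most $c$ is obtained in this way.
\item[(iv)] If the Hessian of $h_\infty|_{\PP_\Gamma}$ at a critical point $y$ is nonpositive on a subspace of dimension $n-1$, then $\ind_\Gamma(u_\infty(y))\ge n$.
\item[(v)] There is an $n$-dimensional subspace $Y\subset X_\Gamma$ with $\PP(Y)\subset O$ and $h_\infty<c$ on $\PP(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eta>0$ be small. For $d$ and $\lambda$ large, the norms of $T_\infty|_Z$ and of $T_\lambda-T_\infty$ as operators into $L^r$ are at most $\eta$. Let $y\in X$ be a unit vector with $F_\infty(y)<2c$, that is, $Q(T_\infty y)>1/(8c)$. For $z\in Z$ with $|z|_2\le1$,
\begin{equation}\label{expand}
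F_\lambda(y+z)=\frac{(1+|z|_2^2)^2}{4Q(T_\lambda y+T_\lambda z)}=F_\infty(y)(1+|z|_2^2)^2+O(\eta).
\end{equation}
The error term is $O(\eta)$ together with its first two derivatives in $z$, with constants independent of $d$, $\lambda$ and $y$. Hence $z\mapsto F_\lambda(y+z)$ is uniformly convex on the unit ball. It has a unique critical point $z_\lambda(y)$ there, which is its minimum point, and $|z_\lambda(y)|_2=O(\eta)$. The map $z_\lambda$ is odd, and it is analytic by the implicit function theorem. We define
$$
h_\lambda(y)=F_\lambda\big(y+z_\lambda(y)\big).
$$

(i) By \eqref{expand}, $h_\lambda=F_\infty+O(\eta)$, so $\{h_\lambda\le c\}\subset\{F_\infty\le\frac32c\}$. By Lemma \ref{norm}, $F_\lambda\to F_\infty$ with all derivatives, uniformly on the set considered in \eqref{expand}. Hence $z_\lambda\to z_\infty$ and $h_\lambda\to h_\infty$ in $C^2_{loc}$.

(ii) If $y$ is critical for $h_\lambda$, then $y+z_\lambda(y)$ is critical for $F_\lambda$, by homogeneity. We normalize this vector and define $u_\lambda(y)$ by \eqref{sol}. The continuity of $u_\infty$ is clear. In the last assertion, $u^i=u_{\lambda_i}(y_i)$ converges to $u=u_\infty(y)$ in $L^r$, by Lemma \ref{norm}. The equations then give
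$$
\|u^i-u\|_{\lambda_i}^2=Q(u^i)-2D\big((u^i)^2,u^iu\big)+Q(u)\to0 .
$$

(iii) Uniqueness gives $z_\infty(\sigma y)=\sigma z_\infty(y)$. So $h_\infty$ is invariant, and its gradient is tangent to $\PP_\Gamma$ along $\PP_\Gamma$. Also $z_\infty(y)\in L^2(\Omega_\Gamma)$ for $y\in X_\Gamma$. This proves the first two statements.

Conversely, let $w\in L^2(\Omega_\Gamma)$ be a critical point of $F_\infty$ with $|w|_2=1$ and $F_\infty(w)\le c$. By \eqref{EL}, its component in $Z$ is $O(\eta)$. So a multiple of $w$ has the form $y+z$, with $y\in X_\Gamma$, $|y|_2=1$, $|z|_2=O(\eta)$ and $F_\infty(y)\le c+O(\eta)<2c$. By convexity $z=z_\infty(y)$, and $y$ is critical for $h_\infty$.

(iv) Let $w$ be the normalization of $y+z_\infty(y)$. The derivative of $y\mapsto y+z_\infty(y)$ maps the given subspace onto an $(n-1)$-dimensional subspace of $L^2(\Omega_\Gamma)$. This subspace does not contain $w$, and $F_\infty''(w)\le0$ on it. By homogeneity $w\in\ker F_\infty''(w)$, so we may project the subspace onto $w^\perp$. Now use \eqref{hess2} and add the direction $u_\infty(y)$.

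(v) By Lemma \ref{test}, $F_\infty<c$ on the unit sphere of $T_\infty^{-1}Y_n\subset L^2(\Omega_\Gamma)$. If $d$ is large, the orthogonal projection $Y$ of this space onto $X$ has dimension $n$ and has the same property. Finally, $h_\infty\le F_\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

All homology groups have coefficients in $\Z_2$. We use the following standard fact from Morse theory.

\begin{lemma}\label{morse}
Let $h$ be a smooth function on a finite dimensional manifold. Let $\alpha<\alpha'$ be regular values with $\{h\le\alpha'\}$ compact, and suppose that $H_l(\{h\le\alpha'\},\{h\le\alpha\})\ne0$. Then $h$ has a critical point with value in $(\alpha,\alpha')$ at which the Hessian is nonpositive on a subspace of dimension $l$.
\end{lemma}

\begin{proof}
Approximate $h$ in $C^2$ by functions that are Morse in $\{\alpha<h<\alpha'\}$ and agree with $h$ outside a compact subset of this region. Each of them has a critical point of index $l$ there \cite{Mil}. Pass to the limit.
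\end{proof}

With the notation of Proposition \ref{reduction}, use Sard's theorem to fix a regular value $c'$ of $h_\infty$ such that
\begin{equation}\label{cprime}
\max_{\PP(Y)}h_\infty<c'<c .
\end{equation}
By Proposition \ref{reduction}(iii), it is also a regular value of $h_\infty|_{\PP_\Gamma}$. The inclusion of $\PP(Y)\cong\R P^{n-1}$ in $\PP(X)$ is injective in homology. Therefore
\begin{equation}\label{top}
\PP(Y)\subset A\subset\PP(X)\quad\Longrightarrow\quad H_{n-1}(A)\ne0 .
\end{equation}
Apply Lemma \ref{morse} to $h_\infty|_{\PP_\Gamma}$, with $\alpha=0$, $\alpha'=c'$ and $l=n-1$. By Proposition \ref{reduction}(iii) and (iv), the resulting critical point gives a solution $u_n\in\mathcal A_n$. Since $Q(u_n)=4I_\Gamma(u_n)\le4c_n$, Proposition \ref{rigid} yields \eqref{asym}. Finally, \eqref{An} gives $S(u_n)=\Gamma$ for $n\ge n_0$.\qed

\section{Proof of Theorem \ref{T2}}

\subsection{Bumps in all the wells}

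Let $\Gamma=\{1,\dots,k\}$, so that $\PP_\Gamma=\PP(X)$, and fix $n\ge n_0$. For large $\lambda$, the number $c'$ in \eqref{cprime} is a regular value of $h_\lambda$, and $h_\lambda<c'$ on $\PP(Y)$. By \eqref{top} and Lemma \ref{morse}, $h_\lambda$ has a critical point $y_\lambda$ with $h_\lambda(y_\lambda)<c'$ at which the Hessian is nonpositive on a subspace of dimension $n-1$.

Along a subsequence of any sequence $\lambda_i\to\infty$, these points and subspaces converge. By Proposition \ref{reduction}(i), (ii) and (iv), the corresponding solutions converge in $H^1(\R^3)$ to an element of $\mathcal A_n$. In view of \eqref{An}, $u_\lambda(y_\lambda)$ is a $\Gamma$-bump family, and its energy lies in $[c_n/3,c_n]$ for large $\lambda$. Since $c_n\to\infty$, we can choose $m$ values of $n$ for which these intervals are disjoint. This proves (i).

\subsection{Bumps in a prescribed set of wells}

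For general $\Gamma$ the operator $-\Delta+b-K*u^2$ may have a kernel in an empty well, and the functions $h_\lambda$ with $\lambda<\infty$ are not $\sigma$-invariant. The next proposition allows for both. Its proof uses Smith's inequality \cite[Chapter III]{Br}. If a smooth involution $\sigma$ acts on a pair $(A,B)$ of compact manifolds with boundary, and $(A^\sigma,B^\sigma)$ is the pair of fixed sets, then
\begin{equation}\label{smith}
\dim H_*(A^\sigma,B^\sigma)\le\dim H_*(A,B).
\end{equation}
We denote the least energy of a nontrivial solution in the well $\Omega_j$ by
$$
e_j=\min_{v\in H^1_0(\Omega_j)\setminus\{0\}}\frac{\|v\|^4}{4Q(v)} .
$$
The minimum is attained, because $H^1_0(\Omega_j)$ embeds compactly in $L^r$.

\begin{proposition}\label{component}
For every $\Gamma$ and $n$ there are a compact connected set $\mathcal K$ of solutions of $(C)_\infty$, and solutions $u_\lambda$ of $(C)_\lambda$ for all large $\lambda$, with the following properties. The energy is constant on $\mathcal K$, the energy of $u_\lambda$ tends to this constant, and
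$$
\mathcal K\cap\mathcal A_n\ne\emptyset,\qquad \operatorname{dist}_{H^1}(u_\lambda,\mathcal K)\to0\quad\mbox{as }\lambda\to\infty .
$$
If $\Gamma=\{j\}$ and $n=1$, then $\mathcal K$ can be chosen with energy $e_j$.
\end{proposition}

\begin{proof}
{\bf Step 1: separating the critical set.} The critical points of $h_\infty$ in $\{h_\infty\le c'\}$ form a compact real analytic set. Such a set is locally connected \cite{BM}, so it has finitely many components. By Sard's theorem, $h_\infty$ is constant on each of them. Join each component with its image under $\sigma$, and call the resulting disjoint invariant sets $C_1,\dots,C_s$.

Choose $\sigma$-invariant functions $\chi_i\in C_c^\infty(\{h_\infty<c'\})$ with disjoint supports, such that $0\le\chi_i\le1$ and $\chi_i=1$ near $C_i$. For small $\delta_i>0$ put
$$
\tilde h_\lambda=h_\lambda+\sum_i\delta_i\chi_i,\qquad\lambda\in[\lambda_*,\infty].
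$$
If the $\delta_i$ are small enough, $\tilde h_\infty$ has the same critical points and the same sublevel set at $c'$ as $h_\infty$, and $\tilde h_\infty<c'$ on $\PP(Y)$. We choose the $\delta_i$ so that the values of $\tilde h_\infty$ on the $C_i$ are distinct.

After renumbering, there are regular values $0=\alpha_0<\dots<\alpha_s=c'$ such that $C_i$ is the critical set of $\tilde h_\infty$ in $\{\alpha_{i-1}<\tilde h_\infty<\alpha_i\}$. By invariance, they are also regular values of $\tilde h_\infty|_{\PP_\Gamma}$. Put $A_i=\{\tilde h_\infty\le\alpha_i\}$.

\medskip\noindent{\bf Step 2: choosing a component.} We have $A_0=\emptyset$, and $H_{n-1}(A_s\cap\PP_\Gamma)\ne0$ by \eqref{top}. The exact homology sequences of the triples then give an index $i$ with
\begin{equation}\label{ess}
H_{n-1}(A_i\cap\PP_\Gamma,\,A_{i-1}\cap\PP_\Gamma)\ne0 .
\end{equation}
Near $C_i$ the functions $\tilde h_\infty$ and $h_\infty$ differ by a constant. So Lemma \ref{morse} and Proposition \ref{reduction}(iii), (iv) give $y_0\in C_i\cap\PP_\Gamma$ with $u_\infty(y_0)\in\mathcal A_n$. As $\sigma y_0=y_0$, the set $C_i$ is connected. Let $\mathcal K$ be the component of $\{\pm u_\infty(y):y\in C_i\}$ that contains $u_\infty(y_0)$. It is compact, and the whole set equals $\mathcal K\cup(-\mathcal K)$.

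If $\Gamma=\{j\}$ and $n=1$, we take the least $i$ for which $A_i$ meets $\PP_\Gamma$. Then \eqref{ess} holds, and $C_i$ contains the minimum points of $\tilde h_\infty|_{\PP_\Gamma}$. By Proposition \ref{reduction}(iii), the minimum of $h_\infty|_{\PP_\Gamma}$ is $e_j$. Since $h_\infty$ has finitely many critical values below $c'$, we get $h_\infty=e_j$ on $C_i$ when the $\delta_l$ are small.

\medskip\noindent{\bf Step 3: persistence.} The pair $(A_i,A_{i-1})$ is $\sigma$-invariant. The group in \eqref{ess} is a direct summand of the homology of its pair of fixed sets. By \eqref{smith},
$$
H_*(A_i,A_{i-1})\ne0 .
$$
By Proposition \ref{reduction}(i), for large $\lambda$ the numbers $\alpha_{i-1}$ and $\alpha_i$ are regular values of every convex combination of $\tilde h_\lambda$ and $\tilde h_\infty$. Hence the pair $(\{\tilde h_\lambda\le\alpha_i\},\{\tilde h_\lambda\le\alpha_{i-1}\})$ is homeomorphic to $(A_i,A_{i-1})$. By Lemma \ref{morse}, $\tilde h_\lambda$ has a critical point $y_\lambda$ with value in $(\alpha_{i-1},\alpha_i)$.

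All limit points of $y_\lambda$ as $\lambda\to\infty$ lie in $C_i$. The cut-off functions are constant near $C_i$, so $y_\lambda$ is a critical point of $h_\lambda$ for large $\lambda$. By Proposition \ref{reduction}(ii), the solutions $u_\lambda=\pm u_\lambda(y_\lambda)$, with suitable signs, have the required properties.
\end{proof}

\noindent{\bf Proof of (iii).} Let $n\ge n_0$, and take $\mathcal K$ and $u_\lambda$ from Proposition \ref{component}. By \eqref{An}, some $u\in\mathcal K$ has $S(u)=\Gamma$, and the energy on $\mathcal K$ lies in $[c_n/2,c_n]$. By $(H)$, $S(u)=\Gamma$ for all $u\in\mathcal K$. As $\mathcal K$ is compact, $(u_\lambda)$ is a $\Gamma$-bump family. Suitable values of $n$ give $m$ families with different energies, as in (i).

\medskip\noindent{\bf Proof of (ii).} Take $\Gamma=\{j\}$, $n=1$ and $\mathcal K$ with energy $e_j$. Let $u\in\mathcal K$ with $u_j\ne0$. Then $Q(u)=4e_j$. Testing the equation with $u_j$ gives
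$$
\|u_j\|^2=D(u^2,u_j^2)\le Q(u)^{1/2}Q(u_j)^{1/2}=\big(4e_jQ(u_j)\big)^{1/2}\le\|u_j\|^2 .
$$
Equality in the Cauchy--Schwarz inequality forces $u=u_j$, and then $\|u_j\|^2=4e_j$.

So the continuous function $u\mapsto\|u_j\|^2$ takes only the values $0$ and $4e_j$ on the connected set $\mathcal K$. It does not vanish on $\mathcal K\cap\mathcal A_1$. Hence $\mathcal K$ consists of least energy solutions in $\Omega_j$, and Theorem \ref{T2} is proved.\qed

\section{Proof of Theorem \ref{T3}}

Let $J_\beta$ be the energy functional of $(C)_\infty$ for the parameter $\beta$, and set
$$
M_j(u)=\int_{\Omega_j}u^2dx,\qquad \mathcal Z=\{(u,\beta):J_\beta'(u)=0\}.
$$
The map $(u,\beta)\mapsto J_\beta'(u)$ is polynomial, and its derivative in $u$ is a compact perturbation of an isomorphism. By the Lyapunov--Schmidt reduction, $\mathcal Z$ is locally a real analytic subset of a finite dimensional analytic submanifold of $H^1_0(\Omega)\times\R^k$. A real analytic set is a locally finite union of submanifolds \cite{BM}. Since $H^1_0(\Omega)$ is separable, $\mathcal Z$ is a countable union of smooth finite dimensional submanifolds $\mathcal Z_l$.

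By Sard's theorem, almost every $\beta^0$ is a regular value of all the projections $\mathcal Z_l\to\R^k$. Fix such a $\beta^0$. Near a point of $\mathcal Z_l$ over $\beta^0$ we can use coordinates $(\beta,\xi)$ in a product of balls, and we write the points as $(u(\beta,\xi),\beta)$. Since $J_\beta'(u(\beta,\xi))=0$, the function $e(\beta,\xi)=J_\beta(u(\beta,\xi))$ satisfies
$$
\partial_\xi e=0,\qquad \partial_{\beta_j}e=\tfrac12M_j\big(u(\beta,\xi)\big).
$$
Hence $M_j(u(\beta,\xi))$ does not depend on $\xi$.

Countably many such charts cover all the solutions with parameter $\beta^0$. So each $M_j$ takes only countably many values on these solutions. Being continuous, it is constant on every connected set of them. Since $S(u)=\{j:M_j(u)>0\}$, property $(H)$ follows.\qed

\begin{remark}\rm
For these values of $\beta$, every point of the set $\mathcal K$ in Proposition \ref{component} has the same masses $M_j$ as an element of $\mathcal A_n$. Thus, as $\lambda\to\infty$ and then $n\to\infty$, the fraction of the mass of $u_\lambda$ in the well $\Omega_j$ tends to $\int_{\Omega_j}f_\Gamma\big/\int_{\Omega_\Gamma}f_\Gamma$. In the Coulomb case $\mu=1$, the potential $\Phi=K*f_\Gamma$ solves the sublinear Lane--Emden equation
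$$
-\Delta\Phi=4\pi\Lambda_\Gamma^{-1/2}\,\Phi^{1/2}1_{\Omega_\Gamma}\quad\mbox{in }\R^3 .
$$
\end{remark}

\end{document}
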